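\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Equilibrium Payoffs in Disclosure Games:\\ A Short Proof of the Laminar Characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Shishkin, Titova, and Zhang: when a sender discloses verifiable information to a receiver with finitely many actions, his equilibrium payoffs form a compact interval, and each of them is attained by a laminar partition of the state space. We place all equilibrium outcomes in one compact convex set of random recommendations. Holding the probability and the mean of each recommendation fixed, we then maximize a weighted second moment. A single exchange of mass shows that the maximizer is a laminar equilibrium partition. The argument covers mixed equilibria directly and needs no theory of mean-preserving contractions.
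\end{abstract}

\section{Introduction}

Verifiable information is usually expected to come out. In the models of \citet{grossman} and \citet{milgrom}, the best types in any pool gain by proving who they are, so no pool survives. This reasoning needs a receiver who rewards every improvement in her beliefs. If she has only finitely many actions, the best types in a pool may have no reason to leave it, and many equilibria can coexist.

\citet{stz}, henceforth STZ, determine what the sender can earn in that case. Their Theorem~1 says that his equilibrium payoffs fill a nondegenerate compact interval, whose lower end is his full-information payoff. It also says that every such payoff is attained by a \emph{laminar} partition, in which the states leading to a given action form an interval, apart from gaps occupied by lower actions.

In this paper, we prove that theorem in full by a shorter route. The idea can be seen with two actions.

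\paragraph{Example.}
A product's quality is uniform on $[0,1]$, and the buyer is willing to purchase when its expected quality is at least $\frac23$. The seller maximizes the probability of a sale. Full information gives him $\frac13$. Pooling the qualities in $[\frac13,1]$ gives him $\frac23$. How can he obtain $\frac12$?

Imagine tossing a coin between these two rules. A purchase is then recommended with probability $0$, $\frac12$, and $1$ on the bottom, middle, and top thirds of the state space. This is not an equilibrium outcome. Messages that lead to a sale with probability $\frac12$ would come from the middle third, and the buyer would reject them. Still, the random rule retains two features of equilibrium. The mean quality given a recommendation to buy is $\frac{13}{18}\ge\frac23$, and no quality above $\frac23$ goes unsold.

The unsold qualities have probability $\frac12$ and mean $\frac5{18}$. Keep these two numbers fixed, and make the variance of the unsold qualities as small as possible. They contract to the interval $B_1=[\frac1{36},\frac{19}{36}]$, and the product sells on $B_2=[0,\frac1{36}]\cup[\frac{19}{36},1]$. The coin has disappeared and the buyer's incentives are unchanged. Contracting the unsold qualities has not pushed any of them above $\frac23$. The result is a laminar equilibrium partition that yields $\frac12$.

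\medskip

The general proof has the same two steps. First, we relax equilibrium to a set of linear conditions on the joint distribution of states and actions. The relaxed set is compact and convex, so its payoffs form a compact interval. Second, we turn each element of this set into a laminar equilibrium partition with the same payoff, by making lower actions less dispersed at the expense of higher ones.

\paragraph{Related literature.}
The theorem and the model are due to STZ, whose proof is the only earlier one we know. They remove the receiver's mixing by a tie-breaking argument (their Claim~4), decompose the distribution of posterior means where the mean-preserving contraction constraint binds (Claim~1), and construct a laminar partition by induction (Claim~2). The induction rests on lemmas of \citet{absy} and of \citet{cs}, who brought laminar partitions into information design. STZ then check that the sender will not deviate from the new partition (Claim~3 and Lemma~2), obtain an optimal partition by a compactness argument in the Hausdorff metric (Lemma~3), and reach intermediate payoffs through a separate family of partitions. Here, one convex set and one exchange replace all of these steps.

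We retain the elementary parts of earlier work and prove them again. The necessity of obedience and the use of skeptical off-path beliefs follow \citet[Theorem~1]{tz} and STZ (Lemma~1). The lower bound on payoffs follows STZ, and the perturbation showing that it is not the only payoff adapts their Lemma~4.

The exchange also has a history. The pattern it excludes, a higher action lying between two states assigned to a lower action, is the pattern excluded by the left-curtain martingale coupling of \citet{bj}. They characterize that coupling through optimization, and our weighted second moment is a finite-action version of the costs studied by them and by \citet{ht}. \citet{kcw} use the same three-state perturbation in persuasion, and \citet{bh} obtain nested partitions as optima of clustering problems. Our contribution is to apply this device to a convex relaxation of the disclosure game, where it preserves the sender's incentive constraints and also removes randomization. No result from these papers is needed below.

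\section{The Model}

We use the model of STZ. A sender (he) observes a state $\omega\in\Omega=[0,1]$, drawn from a prior $\mu_F$ with a strictly positive density. Let $\mathcal C$ be the space of nonempty closed subsets of $\Omega$, with the Hausdorff metric. The sender may send any $m\in\mathcal C$ that contains $\omega$. A receiver (she) sees $m$ and picks an action in $N=\{1,\dots,n\}$, where $n\ge2$.

There are cutoffs $0=\gamma_1<\dots<\gamma_{n+1}=1$ such that action $i$ is optimal for the receiver exactly when her posterior mean lies in $A_i:=[\gamma_i,\gamma_{i+1}]$. Action $i$ pays the sender $u_i$ in every state, and $u_1<\dots<u_n$.

An \emph{assessment} consists of Borel strategies $\sigma\colon\Omega\to\Delta\mathcal C$ and $\tau\colon\mathcal C\to\Delta N$ and Borel beliefs $\beta\colon\mathcal C\to\Delta\Omega$. Write $x(m)$ for the mean of $\beta(m)$, and $w(m):=\sum_i\tau(i\mid m)u_i$ for the sender's payoff from $m$. The assessment is an \emph{equilibrium} if
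\begin{enumerate}
\item[(E1)] for each $\omega$, $\sigma(\omega)$ is concentrated on the maximizers of $w$ among messages containing $\omega$;
\item[(E2)] $x(m)\in A_i$ whenever $\tau(i\mid m)>0$;
\item[(E3)] $\beta$ is a conditional distribution of the state given the message, under $\mu_F$ and $\sigma$;
\item[(E4)] $\supp\beta(m)\subseteq m$ for each $m$.
\end{enumerate}
The \emph{payoff} of an equilibrium is the sender's ex-ante expected payoff.

\section{Equilibrium Analysis}

A \emph{partition} is a list $\mathcal B=(B_i)_{i\in N}$ of closed sets that cover $\Omega$ and whose pairwise intersections are $\mu_F$-null. We require each cell to be empty or to have positive probability.\footnote{As in STZ, an unused action may have an empty cell. Excluding nonempty null cells only strengthens Theorem~\ref{thm:main}, which asserts that certain partitions exist.} An assessment is \emph{associated} with $\mathcal B$ if the sender always sends the highest-indexed cell containing the state, and the receiver answers each nonempty cell $B_i$ with belief $\mu_F(\cdot\mid B_i)$ and action $i$. Its payoff is $\sum_iu_i\mu_F(B_i)$.

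Write $\co$ for convex hull and $\cl$ for closure. The next three properties are as in STZ.

\begin{definition}
A partition $\mathcal B$ is
\begin{itemize}
\item \emph{obedient} if $\mathbb E[\omega\mid\omega\in B_i]\in A_i$ for each nonempty $B_i$;
\item \emph{revelation-proof} if $B_i\subseteq[0,\gamma_{i+1}]$ for each $i$;
\item \emph{laminar} if, for each $i$,
\begin{equation}\label{eq:laminar}
B_i=\cl\Bigl(\co(B_i)\setminus\bigcup_{j<i}\co(B_j)\Bigr).
\end{equation}
\end{itemize}
\end{definition}

The \emph{fully informative} partition $\mathcal A:=(A_i)_{i\in N}$ has all three properties.

\subsubsection*{Equilibrium Payoff Set}

Call an equilibrium \emph{sender-worst} or \emph{sender-preferred} if its payoff is, respectively, the lowest or the highest among all equilibria, mixed ones included.

\begin{theorem}[STZ, Theorem~1]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] The partition $\mathcal A$ is associated with a sender-worst equilibrium, whose payoff is $\underline V:=\sum_iu_i\mu_F(A_i)$.
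\item[(b)] Some obedient, revelation-proof, laminar partition is associated with a sender-preferred equilibrium, and its payoff $\overline V$ satisfies $\overline V>\underline V$.
\item[(c)] Every $V\in[\underline V,\overline V]$ is the payoff of an equilibrium associated with an obedient, revelation-proof, laminar partition.
\end{enumerate}
\end{theorem}

We outline the argument here and give the complete proof in the appendix. An \emph{outcome} is a list $\pi=(\pi_i)_{i\in N}$ of nonnegative Borel measures on $\Omega$ with $\sum_i\pi_i=\mu_F$. We read $\pi_i(Z)$ as the probability that the state lies in $Z$ and action $i$ is taken. The sender's payoff is $U(\pi):=\sum_iu_i\pi_i(\Omega)$.

\begin{definition}
An outcome $\pi$ is \emph{admissible} if, for each $i$,
\begin{gather}
\int(\omega-\gamma_i)\dd\pi_i\ge0,\tag{O}\label{eq:O}\\
\pi_i\bigl((\gamma_{i+1},1]\bigr)=0.\tag{R}\label{eq:R}
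\end{gather}
The set of admissible outcomes is denoted by $K$.
\end{definition}

Condition \eqref{eq:O} is the lower half of obedience. Condition \eqref{eq:R} is revelation proofness, imposed action by action, and it implies the upper half. Every equilibrium outcome is admissible. The example shows that the converse fails, but the next result shows that the relaxation adds no payoffs.

\begin{proposition}\label{prop:laminar}
For each $\pi\in K$, there is an obedient, revelation-proof, laminar partition $\mathcal B$ such that
\[
\mu_F(B_i)=\pi_i(\Omega)\quad\text{and}\quad\int_{B_i}\omega\dd\mu_F=\int\omega\dd\pi_i\qquad\text{for all }i\in N.
\]
\end{proposition}

To find $\mathcal B$, we maximize $\sum_ii\int\omega^2\dd\rho_i$ over the admissible outcomes $\rho$ with these masses and first moments. Suppose a higher action is used inside the range of a lower one. The lower action can then take some of those inner states and give up states on both sides, with the same total mass and mean. Its range does not grow, so \eqref{eq:R} survives, while dispersion moves to the action with the larger weight. Hence, at a maximum, no action is used inside the range of a lower one. Almost every state then goes to the lowest action whose range contains it, which is what \eqref{eq:laminar} says.

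Because the proposition preserves means as well as probabilities, the same proof also accounts for the receiver's welfare.

\begin{corollary}\label{cor:pairs}
Suppose the receiver's utility from each action is affine in the state. Then the set of pairs of ex-ante equilibrium payoffs of the two players is compact and convex, and each pair is attained by an equilibrium associated with a laminar partition.
\end{corollary}

\section{Conclusion}

The three parts of Theorem~\ref{thm:main} have a common source: the sender's equilibrium payoffs are the values of a linear function on a compact convex set. Compactness gives a sender-preferred equilibrium, and convexity gives the intermediate payoffs. Laminar partitions appear because making a lower action less dispersed never gives the sender a new reason to reveal the state. The proof uses nothing about the prior except that it has no atoms and has full support.

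\appendix
\section{Omitted Proofs and Details}

\subsection{Preliminary characterization}

We use one standard fact about spaces of measures: the Borel probability measures on a compact metric space form a compact set in the topology of weak convergence \citep[Theorem~15.11]{ab}. An outcome satisfying \eqref{eq:R} is a probability measure on the compact set $\{(\omega,i)\in\Omega\times N:\omega\le\gamma_{i+1}\}$. The map $\pi\mapsto\int g\dd\pi_i$ is linear and continuous for each continuous $g$. Thus $\sum_i\pi_i=\mu_F$ and \eqref{eq:O} are closed convex conditions, and \emph{$K$ is compact and convex}.

\begin{lemma}\label{lem:necessary}
The outcome of every equilibrium is admissible.
\end{lemma}

\begin{proof}
Let $\pi$ be the outcome of $(\sigma,\tau,\beta)$. Given the message $m$, the action is independent of the state, and by (E3) the state has mean $x(m)$. Hence, by (E2),
\[
\int(\omega-\gamma_i)\dd\pi_i=\mathbb E\bigl[\tau(i\mid m)\,(x(m)-\gamma_i)\bigr]\ge0.
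\]
This is \eqref{eq:O}.

Condition \eqref{eq:R} is vacuous for $i=n$, so fix $i<n$ and $\omega>\gamma_{i+1}$. By (E4) and (E2), only actions above $i$ follow the message $\{\omega\}$, so $w(\{\omega\})\ge u_{i+1}$. Now take any $m$ with $\tau(i\mid m)>0$. By (E2), $x(m)\le\gamma_{i+1}$, so no action above $i+1$ follows $m$. As action $i$ has positive probability, $w(m)<u_{i+1}$. By (E1), such messages have probability zero in state $\omega$. This proves \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:sufficient}
Every obedient, revelation-proof partition is associated with an equilibrium.
\end{lemma}

\begin{proof}
Association specifies the sender's strategy and the receiver's response to each nonempty cell. These cells are distinct messages, since they have positive probability and null intersections. After any other message $m$, let the receiver be certain that the state is $\min m$ and take the lowest action that is optimal there.

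Conditions (E2) and (E4) follow from obedience and the construction. Condition (E3) holds because the set of states that send $B_i$ differs from $B_i$ by a null set. For (E1), let $B_i$ be the cell sent in state $\omega$. No cell with a higher index contains $\omega$. Any available message $m$ that is not a cell has $\min m\le\omega\le\gamma_{i+1}$ by revelation proofness, so it also leads to an action no higher than $i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:laminar}}

Let $K(\pi)$ consist of those $\rho\in K$ for which each $\rho_i$ has the same mass and first moment as $\pi_i$. This set is compact and contains $\pi$. Choose $\rho\in K(\pi)$ that maximizes the continuous function
\[
Q(\rho):=\sum_{i\in N}i\int\omega^2\dd\rho_i,
\]
and set
\[
B_i:=\supp\rho_i,\qquad I_i:=\co(B_i).
\]
Each $\rho_i\le\mu_F$ is atomless, so $I_i$ is either empty or a nondegenerate closed interval. By \eqref{eq:R}, $I_i\subseteq[0,\gamma_{i+1}]$.

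\paragraph{Step 1: $\rho_j(I_i)=0$ whenever $i<j$.}
Suppose not, and write $I_i=[a,b]$. Since $\rho_j$ is atomless, there are $a<c<d<b$ with $\rho_j([c,d])>0$. Let $\nu$ be $\rho_j$ conditioned on $[c,d]$.

Since $a$ and $b$ are the endpoints of the support of $\rho_i$, both $[a,c)$ and $(d,b]$ have positive $\rho_i$-measure. Conditioning $\rho_i$ on these sets gives two probability measures, one with mean below $c$ and one with mean above $d$. Some mixture $\eta$ of the two therefore has the same mean as $\nu$.

Take $\varepsilon>0$ so small that $\varepsilon\eta\le\rho_i$ and $\varepsilon\nu\le\rho_j$. Define an outcome $\rho'$ by
\[
\rho_i':=\rho_i-\varepsilon\eta+\varepsilon\nu,\qquad
\rho_j':=\rho_j+\varepsilon\eta-\varepsilon\nu,
\]
leaving the other components unchanged. All masses and first moments are preserved, and hence so is \eqref{eq:O}. Condition \eqref{eq:R} is preserved because $\eta$ and $\nu$ are concentrated on $I_i\subseteq[0,\gamma_{i+1}]\subseteq[0,\gamma_{j+1}]$. Thus $\rho'\in K(\pi)$. Since $\eta$ and $\nu$ give the same integral to every affine function,
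\[
Q(\rho')-Q(\rho)
=\varepsilon(j-i)\int\omega^2\dd(\eta-\nu)
=\varepsilon(j-i)\int(\omega-c)(\omega-d)\dd(\eta-\nu).
\]
The last integrand is strictly positive outside $[c,d]$, where $\eta$ is concentrated, and nonpositive on $[c,d]$, where $\nu$ is concentrated. So $Q(\rho')>Q(\rho)$, a contradiction.

\paragraph{Step 2: $(B_i)_{i\in N}$ is the required partition.}
The sets
\[
E_i:=I_i\setminus\bigcup_{j<i}I_j
\]
are pairwise disjoint, and by Step~1 each $\rho_i$ is concentrated on $E_i$. Since $\sum_i\rho_i=\mu_F$, it follows that $\rho_i=\mu_F|_{E_i}$.

A nonempty $E_i$ is a nondegenerate interval with finitely many closed intervals removed, so it is a finite union of nondegenerate intervals. As $\mu_F$ has full support,
\[
B_i=\supp\bigl(\mu_F|_{E_i}\bigr)=\cl(E_i),
\]
which is \eqref{eq:laminar}. Moreover, $B_i\setminus E_i$ is finite. Hence the cells have null intersections, and $\rho_i=\mu_F|_{B_i}$. In particular, the cells have the required masses and first moments, and a nonempty cell has positive probability. The cells cover $\Omega$ because $\bigcup_i\supp\rho_i=\supp\mu_F=\Omega$.

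Finally, $B_i\subseteq I_i\subseteq[0,\gamma_{i+1}]$ gives revelation proofness. It also bounds the mean of a nonempty $B_i$ above by $\gamma_{i+1}$, while \eqref{eq:O} bounds it below by $\gamma_i$. So the partition is obedient. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:necessary}, every equilibrium payoff lies in $U(K)$. By Proposition~\ref{prop:laminar} and Lemma~\ref{lem:sufficient}, every point of $U(K)$ is the payoff of an equilibrium associated with an obedient, revelation-proof, laminar partition. The function $U$ is linear and continuous, and $K$ is compact and convex, so $U(K)$ is a compact interval. It remains to examine its endpoints.

\paragraph{Proof of Part (a).}
By Lemma~\ref{lem:sufficient}, $\mathcal A$ is associated with an equilibrium, whose payoff is $\underline V$. In any admissible outcome, \eqref{eq:R} rules out actions below $i$ on $(\gamma_i,\gamma_{i+1}]$. Hence $U(\pi)\ge\sum_iu_i\mu_F(A_i)=\underline V$ for all $\pi\in K$, and $\min U(K)=\underline V$.

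\paragraph{Proof of Part (b).}
Let $\overline V:=\max U(K)$. We only need to show that $\overline V>\underline V$. For $\varepsilon\in(0,1)$, put
\[
\pi_1:=(1-\varepsilon)\mu_F|_{A_1},\qquad
\pi_n:=\mu_F|_{A_n}+\varepsilon\mu_F|_{A_1},
\]
and $\pi_i:=\mu_F|_{A_i}$ for $1<i<n$. This outcome satisfies \eqref{eq:R} for all $i$ and \eqref{eq:O} for $i<n$. It satisfies \eqref{eq:O} for $i=n$ when $\varepsilon$ is small, because $\int_{A_n}(\omega-\gamma_n)\dd\mu_F>0$. Therefore
\[
\overline V\ge U(\pi)=\underline V+\varepsilon\mu_F(A_1)(u_n-u_1)>\underline V.
\]

\paragraph{Proof of Part (c).}
We have shown that $U(K)=[\underline V,\overline V]$, and that each point of $U(K)$ is attained in the required way. \qed

\subsection{Proof of Corollary~\ref{cor:pairs}}

Both players' ex-ante payoffs are linear in the masses and first moments of the measures $\pi_i$. By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient} and Proposition~\ref{prop:laminar}, the equilibrium payoff pairs are exactly the image of $K$ under this continuous linear map, and each is attained by a laminar partition. The image is compact and convex because $K$ is. \qed

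\begin{thebibliography}{99}\small

\bibitem[Aliprantis and Border(2006)]{ab}
Aliprantis, C. D. and K. C. Border (2006): \emph{Infinite Dimensional Analysis: A Hitchhiker's Guide}, 3rd ed., Springer.

\bibitem[Arieli et al.(2023)]{absy}
Arieli, I., Y. Babichenko, R. Smorodinsky, and T. Yamashita (2023): ``Optimal Persuasion via Bi-pooling,'' \emph{Theoretical Economics}, 18, 15--36.

\bibitem[Beiglb\"ock and Juillet(2016)]{bj}
Beiglb\"ock, M. and N. Juillet (2016): ``On a Problem of Optimal Transport under Marginal Martingale Constraints,'' \emph{Annals of Probability}, 44, 42--106.

\bibitem[Boros and Hwang(1996)]{bh}
Boros, E. and F. K. Hwang (1996): ``Optimality of Nested Partitions and Its Application to Cluster Analysis,'' \emph{SIAM Journal on Optimization}, 6, 1153--1162.

\bibitem[Candogan and Strack(2023)]{cs}
Candogan, O. and P. Strack (2023): ``Optimal Disclosure of Information to Privately Informed Agents,'' \emph{Theoretical Economics}, 18, 1225--1269.

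\bibitem[Grossman(1981)]{grossman}
Grossman, S. J. (1981): ``The Informational Role of Warranties and Private Disclosure about Product Quality,'' \emph{Journal of Law and Economics}, 24, 461--483.

\bibitem[Henry-Labord\`ere and Touzi(2016)]{ht}
Henry-Labord\`ere, P. and N. Touzi (2016): ``An Explicit Martingale Version of the One-Dimensional Brenier Theorem,'' \emph{Finance and Stochastics}, 20, 635--668.

\bibitem[Kolotilin, Corrao, and Wolitzky(2023)]{kcw}
Kolotilin, A., R. Corrao, and A. Wolitzky (2023): ``Persuasion and Matching: Optimal Productive Transport,'' arXiv:2311.02889.

\bibitem[Milgrom(1981)]{milgrom}
Milgrom, P. R. (1981): ``Good News and Bad News: Representation Theorems and Applications,'' \emph{Bell Journal of Economics}, 12, 380--391.

\bibitem[Shishkin, Titova, and Zhang(2022)]{stz}
Shishkin, D., M. Titova, and K. Zhang (2022): ``Withholding Verifiable Information,'' arXiv:2206.09918. First posted in June 2022; result numbers refer to the revised three-author version.

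\bibitem[Titova and Zhang(2025)]{tz}
Titova, M. and K. Zhang (2025): ``Persuasion with Verifiable Information,'' arXiv:2510.08251.

\end{thebibliography}

\end{document}
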